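\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Any amplitude ratio can be optimal: failure of ratchet universality
with and without thermal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Comment by Quintero, Alvarez-Nodarse, and Cuesta [arXiv:1309.1065] gave
numerical evidence against the existence of a universal optimal waveform for a
biharmonically driven overdamped Brownian particle. At one noise intensity the
optimal relative amplitude varied between about $0.69$ and $0.75$, whereas the
conjectured value is $4/5$. The proponents of the conjecture attribute this
deviation to noise and maintain their prediction for the deterministic system.
Here we prove that in the same equation, at zero or weak noise, the optimal
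relative amplitude takes a dense set of values in the whole interval $[0,1]$.
The optimal phase, also claimed to be universal, is dense in the circle.
Moreover, no waveform of any shape is always optimal, whichever shift-invariant
norm is used to compare forces. Finally, we prove that the optimal relative
amplitude depends on the strength of the force at every positive noise
intensity.
\end{abstract}

\maketitle

References~\cite{martinez:2013,comment,reply} disagree about the best way to
drive the system
\begin{equation}
\begin{split}
&\dot x+\sin x=\sqrt{\sigma}\,\xi(t)+\gamma F(t),\\
&F(t)=\eta\sin(\omega t)+2(1-\eta)\sin(2\omega t+\phi).
\end{split}
\label{eq:system}
\end{equation}
Here $\xi$ is a standard Gaussian white noise, $\sigma\geqslant0$ is the noise
intensity, and $\gamma$ is the strength of the force. The waveform is fixed by
the relative amplitude $\eta\in[0,1]$ and the phase $\phi$. A waveform is
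called optimal if it maximizes the absolute value of the ratchet current
\begin{equation}
v=\lim_{t\to\infty}\frac{\langle x(t)\rangle-x(0)}{t},
\end{equation}
where the brackets denote an average over the noise.

According to the conjecture of ratchet universality \cite{chacon}, the optimal
force has a first harmonic twice as large as the second. For
Eq.~\eqref{eq:system} with $\sigma=0$ this gives $\eta_{\text{opt}}=4/5$,
regardless of $\gamma$. Perturbation theory gives instead
$\eta_{\text{opt}}\to2/3$ for weak forces in the presence of noise
\cite{quintero:2010,cuesta:2013}. Quintero, Alvarez-Nodarse, and Cuesta
\cite{comment} simulated the case $\sigma=2$, $\omega=0.08\pi$, $\phi=\pi/2$.
They found values of $\eta_{\text{opt}}$ between about $0.69$ and $0.75$,
depending on $\gamma$, and concluded that the conjecture is wrong.
Casado-Pascual \cite{casado} reached the same conclusion from numerical results
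for a different system.

Mart\'{\i}nez and Chac\'on replied \cite{reply} that a $\gamma$-dependent shift
of the optimum is an expected effect of noise. They have recently restated
their prediction for the noiseless equation, viewed as a model of a Josephson
junction \cite{martinez:2026}. Three claims are thus at stake: (i) without
noise $\eta_{\text{opt}}=4/5$; (ii) the optimal phases are always
$\phi=\pm\pi/2$; and (iii) this biharmonic force approximates an exact
universal waveform, which is dichotomous \cite{chacon:2019}. Simulations at
strong noise cannot decide what happens at $\sigma=0$.

We show analytically that all three claims are false. The first one fails as
badly as it could, since the optimum can be placed anywhere.

\begin{theorem}\label{th:eta}
Let $0<\eta_0<1$ and $\delta>0$. There are a nonempty open set of pairs
$(\gamma,\omega)$ and a number $\sigma_0>0$ such that, for these pairs and all
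$0\leqslant\sigma\leqslant\sigma_0$, every maximizer of $|v|$ satisfies
$|\eta-\eta_0|<\delta$. This holds whether one maximizes over $(\eta,\phi)$ or
over $\eta$ at $\phi=\pi/2$. More precisely:

(a) For $1/2<\gamma\leqslant4/3$, as $(\omega,\sigma)\to(0,0)$,
\begin{equation}
\eta_{\text{opt}}\to
\frac{4}{33\gamma}\left(8\gamma-2-\sqrt{4+\gamma-2\gamma^2}\right).
\label{eq:slowopt}
\end{equation}
The right-hand side takes every value in $(0,2/3]$.

(b) For each $\eta_0\in[2/3,1)$ there is $A\in(2.4,3.75)$ such that
$\eta_{\text{opt}}\to\eta_0$ as $\omega\to\infty$ with $\gamma=A\omega$ and
$\sigma=0$. For large $\omega$ the current is then exactly zero for all $\phi$
and all $\eta\in[1/2,1]$ with $|\eta-\eta_0|\geqslant\delta$.
\end{theorem}

In case (b) with $\eta_0\ne4/5$, the supposedly universal waveform transports
nothing while another member of the same family does. The same happens with the
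phase.

\begin{theorem}\label{th:phi}
Let $\phi_0$ be any phase and $\delta>0$. There are $\gamma$, $\omega$, and
$\eta\in(0,1)$ such that, at $\sigma=0$, the current is nonzero for some $\phi$
but vanishes whenever $\phi$ is at distance at least $\delta$ from
$\pm\phi_0+\pi\mathbb{Z}$. For sufficiently weak noise all optimal phases at
this $\eta$ remain within $\delta$ of that set.
\end{theorem}

The optimal ratio of the harmonics depends on how forces of different shapes
are normalized, for instance on the factor $2$ in Eq.~\eqref{eq:system}. The
next result shows that no choice of norm or of waveform restores universality.
It covers fixed power, fixed peak value, fixed peak-to-peak value, and any
positive prefactor in place of $2$.

\begin{theorem}\label{th:norm}
Let $\|\cdot\|$ be a norm, invariant under time shifts, on a space of piecewise
continuous $2\pi$-periodic functions of zero mean that contains the biharmonic
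ones. For every $F_*$ with $\|F_*\|=1$ there are a biharmonic $F_1$ with
$\|F_1\|=1$ and a nonempty open set of pairs $(\gamma,\omega)$ for which, at
$\sigma=0$, the force $\gamma F_*(\omega t)$ yields $v=0$ and the force
$\gamma F_1(\omega t)$ yields $v\neq0$.
\end{theorem}

The origin of these results is most easily seen in the variables
$\tau=\omega t-\pi/2$ and $\psi=\phi+\pi/2$, in which the force is
\begin{equation}
f(\tau)=p\cos\tau+q\cos(2\tau+\psi),\qquad p=\gamma\eta,\quad
q=2\gamma(1-\eta).
\end{equation}
The change $(x,\tau)\to(-x,\tau+\pi)$ shows that $v$ changes sign under
$\psi\to\psi+\pi$. An overbar will denote the average over $\tau$.

A slow force produces the familiar adiabatic current \cite{reimann,lade}
\begin{equation}
V(\eta,\psi)=\overline{u(f)},\qquad
u(z)=\operatorname{sgn}(z)\sqrt{\max(z^2-1,0)}.
\label{eq:V}
\end{equation}
Lade \cite{lade} optimized adiabatic currents over general waveforms and found
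dichotomous optima. In Appendix~\ref{app:slow} we find the global maximum
within the biharmonic family. It is reached when the backward peak of the force
just equals the depinning threshold, and this condition is
Eq.~\eqref{eq:slowopt}.

For a fast force, let $G$ be a primitive of $f/\omega$ and define
\begin{equation}
e^{iG(\tau)}=\sum_nc_ne^{in\tau},\qquad K=\sum_{n\ne0}\frac{|c_n|^2}{n}.
\label{eq:cK}
\end{equation}
In the biharmonic case
\begin{equation}
G=a\sin\tau+b\sin(2\tau+\psi),\qquad a=A\eta,\quad b=A(1-\eta),\quad
A=\gamma/\omega.
\end{equation}
The particle feels an averaged potential of amplitude $|c_0|$ and a small tilt
$-K/2\omega$. This mechanism is known. The renormalization of the potential
underlies vibrational ratchets \cite{borromeo}. Scheer \emph{et al.}\
\cite{scheer} analyzed the noiseless equation in the slow and fast regimes, and
observed that rectification sets in when the induced shift of the pinned region
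exceeds the renormalized threshold. We draw from it a rigorous selection rule
(Appendix~\ref{app:fast}): the optimum approaches the zero of $c_0$ with the
largest $|K|$. Theorems~\ref{th:eta}(b), \ref{th:phi}, and \ref{th:norm} follow
by locating and comparing these zeros (Appendices~\ref{app:eta} and
\ref{app:phi}).

As for noise that is not weak, the dependence on $\gamma$ seen in
Ref.~\cite{comment} at $\sigma=2$ can be proved to occur at every intensity
(Appendix~\ref{app:noise}). Below, $I_n$ is the modified Bessel function.

\begin{theorem}\label{th:noise}
Fix $\sigma>0$ and $A=\gamma/\omega$. Uniformly in $\eta$ and $\phi$,
\begin{equation}
\lim_{\omega\to\infty}\omega v=R\equiv-\frac{K}{2I_0^2(2|c_0|/\sigma)}.
\label{eq:R}
\end{equation}
For $\phi\ne0,\pi$ and small $A$, the unique maximizer of $|R|$ is
\begin{equation}
\eta_{\text{opt}}=\frac23+\frac4{81}
\left[\frac{I_1(2/\sigma)}{\sigma I_0(2/\sigma)}+\frac5{432}\right]A^2+O(A^4).
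\label{eq:shift}
\end{equation}
Hence, for every $\sigma>0$, every $\phi\ne0,\pi$, and all sufficiently large
$\omega$, there are two values of $\gamma$ with no optimal $\eta$ in common.
\end{theorem}

Finally, we comment on the scope of these results. The parameters they provide
lie at low or high frequencies, so they do not give the particular curve
simulated in Ref.~\cite{comment}. They concern the current, and leave untouched
the fact that the ratio $2:1$ maximizes the relative asymmetry between the
peaks of the force, which matters for slowly driven Josephson diodes
\cite{borgongino,martinez:2026}. They do show that this property of the force
alone places no restriction on the ratio that maximizes transport.

\appendix

\section{Slow forces}\label{app:slow}

We first recall why $v$ is continuous. Let $T=2\pi/\omega$, and let $m_n$ be
the mean displacement over $n$ periods starting from $x=0$. For each
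realization of the noise the flow preserves order and commutes with
$x\to x+2\pi$. Displacements from different starting points therefore differ by
at most $2\pi$. The Markov property gives $|m_{n+k}-m_n-m_k|\leqslant2\pi$, so
$v$ exists and $|v-m_n/nT|\leqslant2\pi/nT$. Each $m_n$ is continuous in the
parameters by Gronwall's inequality. Hence so is $v$, including at $\sigma=0$.

In particular, if all maximizers of $|v|$ over a compact family lie in an open
set, they remain there under small changes of $(\gamma,\omega,\sigma)$. It thus
suffices to prove parts (a) and (b) of Theorem~\ref{th:eta}, and
Theorem~\ref{th:phi} at $\sigma=0$.

To justify Eq.~\eqref{eq:V}, divide time into intervals of length $\ell$. On
each one, freeze the force at its initial value $f_k$ and remove the noise. By
Gronwall's inequality the mean displacement changes by at most
$e^\ell(C\omega\ell^2+2\sqrt{\sigma\ell})$, with $C$ depending only on
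$\gamma$. The frozen equation has mean velocity $u(f_k)$, and its displacement
differs from $\ell u(f_k)$ by at most $2\pi$. Since $u$ is uniformly
continuous, letting $(\omega,\sigma)\to(0,0)$ and then $\ell\to\infty$ shows
that $v\to V$ uniformly in $(\eta,\psi)$.

Now fix $1/2<\gamma\leqslant4/3$ and write
\begin{equation}
q+\frac{p^2}{8q}=\gamma M(\eta),\qquad
M(\eta)=2(1-\eta)+\frac{\eta^2}{16(1-\eta)}.
\end{equation}
The function $M$ is convex, with $M(0)=2$, $M(2/3)=3/4$, and $M(8/9)=2/3$. So
$\gamma M(\eta_0)=1$ has a unique solution $\eta_0\in(0,2/3]$, and
$\gamma M\leqslant1$ on $[\eta_0,8/9]$. This solution is the right-hand side of
Eq.~\eqref{eq:slowopt}, and it sweeps $(0,2/3]$ as $\gamma$ varies.

Let $f_0$ denote $f$ at $\psi=0$. At $\eta=\eta_0$ we have
$\min f_0=-\gamma M=-1$ and $\max f_0=p+q>1$, so $V(\eta_0,0)>0$. We prove that
$(\eta_0,0)$ is the only maximizer of $V$. By uniform convergence and the
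symmetry $\psi\to\psi+\pi$, this implies Theorem~\ref{th:eta}(a).

\emph{The case $\eta\geqslant\eta_0$.} Let $V_+=\overline{\max(u(f),0)}$. Then
$V\leqslant V_+$, with equality at $(\eta_0,0)$.

For $y>1$ the set $\{f>y\}$ is empty or a single arc. Otherwise $f-y$ would
have four real zeros, counted with multiplicity, and would factor as
\[
f-y=\pm2q[\cos(\tau-\tau_1)-r_1][\cos(\tau-\tau_2)-r_2],\qquad
|r_i|\leqslant1.
\]
Put $r=r_1r_2$ and $\kappa=\cos(\tau_1-\tau_2)$. Comparing the means and the
first harmonics gives
\[
y=q|\kappa+2r|,\qquad p^2=4q^2(r_1^2+r_2^2+2r\kappa).
\]
Thus $p\leqslant4q$, i.e., $\eta\leqslant8/9$, and
$\gamma M\geqslant q(1+|r|+r\kappa)$. But
\[
1+|r|+r\kappa\mp(\kappa+2r)\geqslant(1\mp r)(1\mp\kappa)\geqslant0,
\]
so $y\leqslant\gamma M\leqslant1$, a contradiction.

Let the arc have center $\tau_c$ and half-length $h(y)$. For every $s$,
\[
\tfrac12[f(\tau_c+s)+f(\tau_c-s)]
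=p\cos\tau_c\cos s+q\cos(2\tau_c+\psi)\cos2s.
\]
At $s=\pi/4$ this is at most $p/\sqrt2<1$, so $h<\pi/4$. At $s=h$ it gives
$y\leqslant f_0(h)$, strictly if $pq>0$ and $\psi\neq0$. As $f_0$ decreases on
$[0,\pi/4]$, the arc is longest for $\psi=0$. Since
$V_+=\pi^{-1}\int_1^\infty u'(y)h(y)\,dy$, we get
$V_+(\eta,\psi)\leqslant V_+(\eta,0)$. At $\eta=\eta_0$ the inequality is
strict unless $\psi=0$.

It remains to see that $V_+(\eta,0)$ decreases strictly while it is positive,
that is, while $\gamma(2-\eta)>1$. In terms of $c=\cos\tau$,
\[
f_0=pc+q(2c^2-1),\qquad \partial_\eta f_0=\gamma g(c),\qquad g(c)=2+c-4c^2.
\]
The arc $\{f_0>1\}$ is $\{c>c_*\}$. Here $c_*\geqslant3/4$, because
$f_0\leqslant3\gamma/4\leqslant1$ at $c=3/4$. Differentiating,
\[
\partial_\eta V_+(\eta,0)=\frac\gamma\pi\int_{c_*}^1
\frac{g(c)W(c)\,dc}{\sqrt{(1-c)(c-c_*)}},\qquad
W=\frac{f_0}{\sqrt{(f_0+1)(1+c)[p+2q(c+c_*)]}}.
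\]
On $[c_*,1]$ we have $f_0\leqslant c(p+q)$ and
$\partial_cf_0\geqslant c(p+4q)$. Therefore
\[
\frac{2W'}{W}\geqslant\frac{\partial_cf_0}{f_0}-1-\frac{2q}{p+3q}
\geqslant\frac{3q}{p+q}-\frac{2q}{p+3q}\geqslant0 .
\]
So $W$ is nondecreasing, while $g$ is decreasing and concave. Let $E$ be the
mean under the arcsine distribution on $[c_*,1]$, for which
$E[c]\geqslant7/8$. Chebyshev's integral inequality and Jensen's inequality
give
\[
E[gW]\leqslant E[g]E[W]\leqslant g(7/8)E[W]=-\tfrac3{16}E[W]<0,
\]
as required.

\emph{The case $\eta\leqslant\eta_0$.} Here $p\leqslant q$. The Chebyshev
expansion of the logarithm gives, for real $z$,
\[
u(z)=z+\frac1\pi\int_{-1}^1\frac{y\ln|z-y|}{\sqrt{1-y^2}}\,dy .
\]
Since $\bar f=0$, it follows that
\begin{equation}
V=\frac1\pi\int_0^1\frac{y\,[S(y)-S(-y)]}{\sqrt{1-y^2}}\,dy,\qquad
S(y)=\overline{\ln|f-y|}-\ln\frac q2 .
\label{eq:jensen}
\end{equation}
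By Jensen's formula, $S(y)$ is the sum of the imaginary parts of the zeros of
$f-y$ in the upper half-plane, taken modulo $2\pi$. In particular
$S\geqslant0$.

If $\max f\leqslant1$ then $V\leqslant0$, so assume $\max f>1$. For $0<y<1$ at
least two of the four zeros of $f-y$ are real. There is thus at most one zero
$\theta+is$ with $s>0$, and it satisfies
\[
y=p\cos\theta\cosh s+q\cos(2\theta+\psi)\cosh2s,\qquad
\sin(2\theta+\psi)=-k\sin\theta,
\]
where $k=p/(2q\cosh s)$. We have
\[
|\cos(2\theta+\psi)|\geqslant1-k^2\sin^2\theta
\geqslant1-2k^2(1-|\cos\theta|),\qquad
2k^2q\cosh2s\leqslant p^2/q\leqslant p\cosh s.
\]
The triangle inequality then yields
\[
y\geqslant H(s)\equiv q\cosh2s-p\cosh s .
\]
The function $H$ increases with $s\geqslant0$. Define $s_\eta(y)=H^{-1}(y)$ for
$y>q-p$, and $s_\eta(y)=0$ otherwise. Then $S(y)\leqslant s_\eta(y)$, and
Eq.~\eqref{eq:jensen} gives
\begin{equation}
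V(\eta,\psi)\leqslant\hat V(\eta)\equiv
\frac1\pi\int_0^1\frac{y\,s_\eta(y)}{\sqrt{1-y^2}}\,dy .
\label{eq:Vhat}
\end{equation}
Since $H$ decreases strictly with $\eta$, and $q-p<1$ at $\eta_0$, we have
$\hat V(\eta)<\hat V(\eta_0)$ for $\eta<\eta_0$.

Lastly, \eqref{eq:Vhat} is an equality at $(\eta_0,0)$. Indeed,
$f_0(\pi+is)=H(s)$, so $S(y)=s_{\eta_0}(y)$. Also $f_0(0)>0$,
$f_0(\pi)\geqslant0$, and $\min f_0=-1$, so the even function $f_0+y$ has four
real zeros and $S(-y)=0$. This completes the proof of
Theorem~\ref{th:eta}(a).

\section{Fast forces}\label{app:fast}

\begin{lemma}
There are absolute constants $C$ and $\omega_0$ such that, for $\sigma=0$,
$\omega\geqslant\omega_0$, and any piecewise continuous periodic force of zero
mean:
(1) $v=0$ if $|c_0|>C/\omega$;
(2) $|v+K/2\omega|\leqslant C/\omega^2$ if $c_0=0$;
(3) $|v|\leqslant|K|/2\omega+C/\omega^2$ in all cases.
\end{lemma}

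\begin{proof}
Let $\varepsilon=1/\omega$ and $y=x-G(\tau)$. Then $dy/d\tau=\varepsilon\mu$,
with $\mu=-\sin(y+G)$. Write $\mu=\bar\mu+\tilde\mu$ and
$\tilde\mu=\partial_\tau w$, where
\[
\bar\mu=-\im(c_0e^{iy}),\qquad
w=-\im\sum_{n\ne0}\frac{c_n}{in}e^{i(y+n\tau)} .
\]
Parseval's identity, together with $\sum_{n\neq0}c_nc_{-n}/n=0$, gives
\begin{equation}
\overline{\tilde\mu w}=0,\qquad
\overline{\tilde\mu\,\partial_yw}=-\overline{w\,\partial_y\tilde\mu}=K/2 .
\label{eq:averages}
\end{equation}
Two Picard iterations give the displacement over one period, starting from $y$:
\begin{align}
d(y)&=2\pi\varepsilon\bar\mu+\varepsilon^2\int_0^{2\pi}\partial_y\mu(y,\tau)
\int_0^\tau\mu(y,s)\,ds\,d\tau+O(\varepsilon^3)\nonumber\\
&=-2\pi\varepsilon\left[\im(c_0e^{iy})+\varepsilon K/2
+O(\varepsilon|c_0|+\varepsilon^2)\right].
\label{eq:d}
\end{align}
The implied constants are absolute, because $|K|$, $|\mu|$, and all
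$y$-derivatives of $\mu$ are bounded by $1$.

If $|c_0|>C\varepsilon$ then $d$ changes sign. The period map has a fixed point
and $v=0$, which is (1). Statement (2) holds because $2\pi\varepsilon v$ lies
between the extreme values of $d$.

For (3) we may assume that $d$ has constant sign, so that
$c_0=O(\varepsilon)$. For a suitable sign and constant $C'$,
\[
0<|d(y)|\leqslant D(y)\equiv2\pi\varepsilon
\left[\pm\im(c_0e^{iy})+\varepsilon|K|/2+C'\varepsilon^2\right].
\]
The function $D$ has Lipschitz constant $L=O(\varepsilon^2)$, so
$D\geqslant(1-L)D(y)$ between $y$ and $y+d(y)$. Each period therefore changes
$\int dy/D$ by at most $1/(1-L)$. It follows that $2\pi\varepsilon|v|(1-L)$ is
at most the harmonic mean of $D$ over $y$, and hence at most its arithmetic
mean. This is (3).
\end{proof}

The lemma gives the following \emph{selection rule}. Consider a compact family
of biharmonic functions $G$, and suppose that $K\neq0$ at some zero of $c_0$.
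As $\omega\to\infty$, the current vanishes outside any given neighborhood of
the zero set of $c_0$, by (1). By (2) and (3), the maximizers of $|v|$
accumulate only at those zeros where $|K|$ is largest.

To apply the rule we need formulas for $c_0$ and $K$. The Jacobi--Anger
expansion gives
\begin{equation}
c_0=\sum_{k\in\mathbb Z}J_{2k}(a)J_k(b)e^{ik\psi}.
\label{eq:c0}
\end{equation}
Put $X=2a\sin(s/2)$ and $Y=2b\sin s$. Then
\[
\sum_n|c_n|^2e^{ins}=\overline{e^{i[G(\tau+s/2)-G(\tau-s/2)]}}
=\overline{e^{i[X\cos\tau+Y\cos(2\tau+\psi)]}}.
\]
Using $\int_0^\pi(\pi-s)\sin ns\,ds=\pi/n$, we obtain
\begin{align}
K&=\frac1\pi\int_0^\pi(\pi-s)\,
\overline{\sin[X\cos\tau+Y\cos(2\tau+\psi)]}\,ds\label{eq:Kint}\\
&=-\frac2\pi\sum_{k=1,3,\dots}(-1)^{(k-1)/2}\cos k\psi
\int_0^\pi(\pi-s)J_{2k}(X)J_k(Y)\,ds.\label{eq:Kser}
\end{align}

\section{Optimal amplitudes at high frequency}\label{app:eta}

We use the following standard facts on Bessel functions \cite{as}. The first
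positive zeros of $J_0$, $J_1$, and $J_2$ are $j\approx2.405$, $3.832$, and
$5.136$, and the first zero increases with the order. To four decimals,
\[
J_0(1.25)=0.6459,\quad J_2(1.25)=0.1711,\quad
J_0(2.5)=-0.0484,\quad J_1(2.5)=0.4971 .
\]
Also $J_1(3.75)>0.03$, $J_2(3.75)>0.4$, $J_1>0.49$ on $[j,2.5]$, and
$-0.33<J_1<0.59$ on $[0,5]$. For $x\geqslant0$ one has
$|J_n(x)|\leqslant(x/2)^n/n!$, and $x^{-n}J_n(x)$ decreases up to the first
zero of $J_{n+1}$. For $n\geqslant1$, $J_n$ increases on $[0,n]$, and
$|J_n'|\leqslant1/2$ because $\sum_{n\in\mathbb Z}J_n'^2=1/2$.

Throughout, $j<A=a+b\leqslant3.75$. If $ab=0$ then $c_0=J_0(A)\ne0$, so we
assume $ab>0$. Note that $a^2b\leqslant4A^3/27<7.82$.

\emph{Zeros of $c_0$ require $\psi=0$ or $\pi$.} By Eq.~\eqref{eq:c0},
$\im c_0=2\sum_{k=1,3,\dots}J_{2k}(a)J_k(b)\sin k\psi$. With $z=a^2b/8<1$,
\[
J_2(a)J_1(b)\geqslant\frac{0.4\times0.03}{3.75^3}\,a^2b>0.0018\,z,\qquad
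\sum_{k=3,5,\dots}k|J_{2k}(a)J_k(b)|
\leqslant\sum_{k=3,5,\dots}\frac{kz^k}{(2k)!\,k!}<0.0008\,z .
\]
As $|\sin k\psi|\leqslant k|\sin\psi|$, the first term dominates, and
$\im c_0\ne0$ unless $\sin\psi=0$. By symmetry we may take $\psi=0$, and then
\begin{equation}
c_0=J_0(a)J_0(b)+2\sum_{m\geqslant1}J_{4m}(a)J_{2m}(b).
\label{eq:c0real}
\end{equation}

\emph{Location of the zeros.} If $a,b\leqslant j$ then $c_0>0$. If
$b\geqslant2.5$ then $a\leqslant1.25$ and $c_0<-0.645\times0.048+0.013<0$.
For $b\leqslant1.25$ we have $J_{2m}(b)\leqslant J_2(b)$. The identity
$J_0(a)+2\sum_{m\geqslant1}J_{4m}(a)=\cos^2(a/2)$ then gives
\begin{equation}
c_0\leqslant J_0(a)[J_0(b)-J_2(b)]+J_2(b)\cos^2(a/2),\qquad
J_0(b)-J_2(b)>0.47 .
\label{eq:c0bound}
\end{equation}
If $a\geqslant2.5$ this yields $c_0<-0.048\times0.47+0.172\times0.1<0$. Every
zero therefore lies in one of the regions
\[
\text{I}:\ j<a<2.5,\ b<1.35;\qquad\text{II}:\ j<b<2.5,\ a<1.35 .
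\]

In the closure of region I, $c_0/J_0(b)$ increases with $b$, term by term. It
decreases strictly with $a$: since $2\sum_{m\geqslant1}J_{2m}=1-J_0$ and
$J_0(b)\geqslant1-b^2/4>0.54$,
\[
\partial_a\frac{c_0}{J_0(b)}\leqslant-0.49+\frac{1-J_0(b)}{2J_0(b)}<0 .
\]
So each segment $a+b=A$ contains at most one zero in region I. Moreover, the
zeros with $0\leqslant b\leqslant1.25$ form a continuous curve $a=\alpha(b)$,
with $\alpha(0)=j$ and $j<\alpha(b)<2.5$ for $b>0$.

Along this curve $\eta=a/(a+b)$ goes from $1$ to a value below $2/3$. Given
$\eta_0\in[2/3,1)$, choose a point $(a_0,b_0)$ on it with $\eta=\eta_0$, and
set $A=a_0+b_0$. In Eq.~\eqref{eq:c0bound} we have $c_0=0$,
$-J_0(a_0)\geqslant0.49(a_0-j)$, $J_2(b_0)\leqslant b_0^2/8$, and
$\cos^2(a_0/2)<0.132$. Hence $a_0-j\leqslant0.072\,b_0^2\leqslant0.09\,b_0$,
or
\begin{equation}
A-j\leqslant1.09\,b_0 .
\label{eq:Aj}
\end{equation}

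\emph{Comparison of the zeros.} Let
$Z=X^2Y/8=a^2b\sin^2(s/2)\sin s<5.08$. We have
\[
\sum_{k=3,5,\dots}|J_{2k}(X)J_k(Y)|\leqslant
\sum_{k=3,5,\dots}\frac{Z^k}{(2k)!\,k!}\leqslant0.006\,Z,\qquad
\frac2\pi\int_0^\pi(\pi-s)Z\,ds=\frac34a^2b .
\]
Equation~\eqref{eq:Kser} thus gives
\begin{equation}
|K+K_1|\leqslant0.0045\,a^2b,\qquad
K_1=\frac2\pi\int_0^\pi(\pi-s)J_2(X)J_1(Y)\,ds .
\label{eq:K1}
\end{equation}

At $(a_0,b_0)$ we have $X<5$ and $Y\leqslant2.5$. So $J_2(X)\geqslant0$ and
$J_1(Y)\geqslant YJ_1(2.5)/2.5\geqslant0.397\,b_0\sin s$. The remaining
integral can be computed exactly. Use $X\,dX=a^2\sin s\,ds$, integrate by
parts, and apply $\int_0^\pi J_0(X)\,ds=\pi J_0^2(a)$ and its $a$-derivative:
\begin{align*}
\frac2\pi\int_0^\pi(\pi-s)J_2(X)\sin s\,ds
&=\frac2{\pi a^2}\int_0^\pi[2-2J_0(X)-XJ_1(X)]\,ds\\
&=\frac4{a^2}[1-J_0^2(a)]-\frac4aJ_0(a)J_1(a).
\end{align*}
For $j\leqslant a\leqslant2.5$ this exceeds $0.638$, because
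$-0.049<J_0(a)\leqslant0<J_1(a)$. Therefore
\begin{equation}
|K(a_0,b_0)|\geqslant(0.397\times0.638-0.0045\times6.25)\,b_0>0.22\,b_0 .
\label{eq:Klow}
\end{equation}
This bound holds at every point of the curve with $b_0>0$.

In region II we have $0\leqslant J_2(X)\leqslant\frac12a^2\sin^2(s/2)$ and
$4.8<2b<5$. Thus $J_1(Y)$ can be positive only where $\sin s<\sqrt3/2$, and
negative only where $\sin s>1/\sqrt2$. The integrals of $(\pi-s)\sin^2(s/2)$
over these two sets are, respectively,
\[
\frac{\pi^2}6-\frac{\pi\sqrt3}{12}-\frac12<0.70,\qquad
\frac{\pi^2}8-\frac{1-\pi/4}{\sqrt2}<1.09 .
\]
Hence
$|K_1|\leqslant(a^2/\pi)\max(0.59\times0.70,\,0.33\times1.09)$, and
Eq.~\eqref{eq:K1} gives $|K|<0.143\,a^2$. On the segment $a+b=A$ we also have
$a<A-j$. By Eq.~\eqref{eq:Aj}, any zero in region II satisfies
\[
|K|<0.143\times1.35\times1.09\,b_0<0.211\,b_0 .
\]

Comparing with Eq.~\eqref{eq:Klow}, the selection rule shows that the
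maximizers of $|v|$ approach $\eta=\eta_0$, $\psi\in\{0,\pi\}$. All other zeros
of $c_0$ lie in region II, where $\eta<1/2$. This proves
Theorem~\ref{th:eta}(b).

\emph{Proof of Theorem~\ref{th:norm}.} Let
$h_b(\tau)=\alpha(b)\cos\tau+2b\cos2\tau$. Its first harmonic is
$\frac12[h_b(\tau)-h_b(\tau+\pi)]$. Shift invariance and the triangle
inequality give, for $b>0$,
\[
\|h_b\|\geqslant\alpha(b)\|\cos\|>j\|\cos\|=\|h_0\| .
\]
By continuity, $\|h_b\|$ takes all values in some open interval as $b$ ranges
over $(0,1.25]$.

Let $G_*$ be a primitive of $F_*$. For the force $A\omega F_*$, the coefficient
$c_0=\overline{e^{iAG_*}}$ is an entire function of $A$ that equals $1$ at
$A=0$, so its zeros are isolated. Choose $b>0$ such that $A=\|h_b\|$ is not one
of them, and put $F_1=h_b/A$. Take $\gamma=A\omega$ with $\omega$ large. Part
(1) of the lemma gives $v=0$ for $F_*$. Part (2) and Eq.~\eqref{eq:Klow} give
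$v\ne0$ for $F_1$. Both the hypothesis of (1) and the condition $v\neq0$ are
open in $(\gamma,\omega)$, which finishes the proof.

\section{Optimal phases}\label{app:phi}

Here we take $a$ bounded and $b=\pi/2+2\pi l$, with $l$ a large integer. Put
$\theta=\pi/4-\psi/2$ and $(Q,P)=a(\cos\theta,\sin\theta)$. The phase
$b\sin(2\tau+\psi)$ has four nondegenerate stationary points,
$\tau=\theta+k\pi/2$. The method of stationary phase gives, uniformly in
$(a,\psi)$,
\begin{equation}
\sqrt{2\pi b}\,e^{i\pi/4}c_0=\cos Q+i\cos P+O(1/b).
\label{eq:c0as}
\end{equation}

To estimate $K$, symmetrize Eq.~\eqref{eq:Kint} under shifts of $\tau$ by
multiples of $\pi/2$:
\[
K=\frac1{4\pi^2}\int_0^\pi\!\!\int_0^{2\pi}
B\,\sin[2b\sin s\cos(2\tau+\psi)]\,d\tau\,ds,\qquad
B=(\pi-s)[\cos(X\cos\tau)-\cos(X\sin\tau)].
\]
The amplitude $B$ is smooth and vanishes at $s=0,\pi$. Split the integral with
a smooth partition of unity. Near the boundary points where
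$\cos(2\tau+\psi)=0$, three integrations by parts in $\tau$ bound the
contribution by a multiple of
$\int_0^\pi\sin s\,(1+b\sin s)^{-3}ds=O(b^{-2})$. Near the rest of the
boundary, two integrations by parts in $s$ give $O(b^{-2})$, since the first
produces no boundary term.

The interior stationary points are the four points with $s=\pi/2$ and
$\cos(2\tau+\psi)=\pm1$. There the Hessian of $\sin s\cos(2\tau+\psi)$ is
$\mp\operatorname{diag}(1,4)$, and $B=\mp\pi\sin P\sin Q$. Each point
contributes $(\pi^2/2b)\cos2b\,\sin P\sin Q$ to the double integral, to leading
order. Since $\cos2b=-1$,
\begin{equation}
2bK=-\sin P\sin Q+O(1/b).
\label{eq:Kas}
\end{equation}

The leading term of Eq.~\eqref{eq:c0as} vanishes precisely at the points
$(Q,P)=\frac\pi2(n_1,n_2)$ with $n_1$ and $n_2$ odd. Varying the phase moves
$(Q,P)$ along a circle. We need a circle that meets this lattice near a
prescribed direction, and elsewhere only at the symmetric points.

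By Hecke's theorem \cite{hecke}, the arguments of the Gaussian primes $\zeta$
whose norm $|\zeta|^2$ is a prime congruent to $1$ modulo $4$ are
equidistributed, and in particular dense. For such a $\zeta$ put
$n_1+in_2=(1+i)\zeta$. Then $n_1$ and $n_2$ are odd. By unique factorization in
$\mathbb Z[i]$, all representations of $2|\zeta|^2$ as a sum of two squares
arise from $(n_1,n_2)$ by exchange and changes of sign. Let $(a_*,\psi_*)$
correspond to $(Q,P)=\frac\pi2(n_1,n_2)$, and choose $\zeta$ so that $\psi_*$
is within $\delta/2$ of $\phi_0+\pi/2$. At $a=a_*$, the function
$\cos Q+i\cos P$ vanishes only for $\psi\in\pm\psi_*+\pi\mathbb Z$.

On a small square centered at $\frac\pi2(n_1,n_2)$, $\cos Q$ has opposite signs
on the two vertical sides and $\cos P$ on the two horizontal sides. By
Eq.~\eqref{eq:c0as} and the Poincar\'e--Miranda theorem, $c_0$ has an exact
zero $(a_l,\psi_l)$ that tends to $(a_*,\psi_*)$ as $l\to\infty$. For large
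$l$, Eq.~\eqref{eq:Kas} shows that $K\ne0$ there. Equation~\eqref{eq:c0as}
shows that all zeros of $c_0$ at $a=a_l$ lie within $\delta/2$ of
$\pm\psi_*+\pi\mathbb Z$.

Fix such an $l$, and set $\eta=a_l/(a_l+b)$ and $\gamma=(a_l+b)\omega$. For
large $\omega$, Theorem~\ref{th:phi} follows from parts (1) and (2) of the
lemma.

\section{Arbitrary noise intensity}\label{app:noise}

We keep the notation of Appendix~\ref{app:fast}. The generator of
$y=x-G(\tau)$ is $\mathcal L+\tilde\mu\partial_y$, where
$\mathcal L=\frac\sigma2\partial_y^2-U'\partial_y$ and $U=-\re(c_0e^{iy})$. Put
$I=I_0(2|c_0|/\sigma)$ and define
\[
\rho=e^{-2U/\sigma}/I,\qquad\chi'=e^{2U/\sigma}/I .
\]
Both functions have unit mean in $y$, and $\mathcal L\chi=0$. The equation
$\mathcal L\chi_1=r(y)$ has a periodic solution if and only if $\rho r$ has
zero mean. Consider
\[
\Phi=\chi(y)+\varepsilon[\chi_1(y)-w\chi']+\varepsilon^2\chi_2(y,\tau),
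\]
with $\chi_1$ and $\chi_2$ periodic. The terms of order one cancel in
\[
(\omega\partial_\tau+\mathcal L+\tilde\mu\partial_y)\Phi
=\varepsilon\left[\partial_\tau\chi_2
+(\mathcal L+\tilde\mu\partial_y)(\chi_1-w\chi')\right]+O(\varepsilon^2).
\]

By Eq.~\eqref{eq:averages}, the $\tau$-average of the bracket is
$\mathcal L\chi_1-K\chi'/2$. Since $\rho\chi'=I^{-2}$, we can choose $\chi_1$
so that this average equals the constant $R=-K/2I^2$. We then choose $\chi_2$
to cancel the part of the bracket with zero average. All these periodic
functions are smooth, with bounds uniform in $(\eta,\phi)$, and $\Phi-y$ is
bounded. It\^o's formula therefore gives $v=\varepsilon R+O(\varepsilon^2)$,
which is Eq.~\eqref{eq:R}. The factor $I^{-2}$ is the Lifson--Jackson mobility
\cite{lifson} in the averaged potential.

For small $A$, Eq.~\eqref{eq:c0} gives $|c_0|=1-(a^2+b^2)/4+O(A^4)$. Every term
of Eq.~\eqref{eq:Kser} contains the factor $a^2b\cos\psi$, and
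\[
J_2(X)J_1(Y)=\frac{X^2Y}{16}\left[1-\frac{X^2}{12}-\frac{Y^2}8+O(A^4)\right].
\]
The integrals over $[0,\pi]$ of $(\pi-s)(1-\cos s)\sin s$ multiplied by $1$,
$1-\cos s$, and $\sin^2s$ are $3\pi/4$, $5\pi/6$, and $55\pi/96$. With
$\lambda=I_1(2/\sigma)/[\sigma I_0(2/\sigma)]$ and $\cos\psi=-\sin\phi$, we find
\begin{gather*}
R=-\frac{3A^3\sin\phi}{16I_0^2(2/\sigma)}\,\eta^2(1-\eta)
\left[1+A^2\Lambda(\eta)+O(A^4)\right],\\
\Lambda(\eta)=\left(\lambda-\tfrac5{27}\right)\eta^2
+\left(\lambda-\tfrac{55}{144}\right)(1-\eta)^2 .
\end{gather*}
The bracket is analytic in $(A,\eta)$, so the remainder may be differentiated
in $\eta$. Hence $\ln|R|$ is strictly concave on $(0,1)$ for small $A$, and has
a unique maximum. At $\eta=2/3$ the function $\ln[\eta^2(1-\eta)]$ has zero
slope and second derivative $-27/2$, while
$\Lambda'(2/3)=\frac23(\lambda+5/432)$. The implicit function theorem gives
Eq.~\eqref{eq:shift}.

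The coefficient of $A^2$ is positive, so there are two small values of $A$ with
different maximizers of $|R|$. By the uniform convergence in Eq.~\eqref{eq:R},
the corresponding sets of maximizers of $|v|$ are disjoint for large $\omega$.
This proves Theorem~\ref{th:noise}.

\end{document}
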